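\documentclass[reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The minimum modulus of meromorphic functions]{Averages along rays and the \\ minimum modulus of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle a problem of Gol'dberg and Ostrovskii, who asked whether their $\cos\pi\lambda$ inequality for meromorphic functions of lower order $\lambda<\frac12$ continues to hold for $\frac12\le\lambda\le1$. It holds at $\lambda=\frac12$ and fails for every larger $\lambda$. We prove the inequality that takes its place in this range, and we show that equality occurs for every prescribed density of poles. The main ingredient is an explicit average along a ray that transforms the kernel $\log|1-z|$ into $\log|1-z^{2\lambda}|$.
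\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $\cos\pi\lambda$ theorem says that an entire function of slow growth cannot be too small, compared with its maximum, at some point of every large circle. In this paper we determine exactly how much of this conclusion survives when the function is allowed to have poles and its lower order lies between $\frac12$ and $1$.

Let $f$ be a non-constant meromorphic function in $\C$, and write
\[
A(r)=A(r,f)=\min_{|z|=r}\log|f(z)|\qquad\text{and}\qquad B(r)=B(r,f)=\max_{|z|=r}\log|f(z)|.
\]
We use the standard notation of Nevanlinna theory \cite{H}. Thus $N(r)=N(r,f)$ counts the poles of $f$, the function $N(r,1/f)$ counts its zeros, and $T(r)=T(r,f)$ is the characteristic. The \emph{lower order} of $f$ is $\liminf_{r\to\infty}\log T(r)/\log r$. In all limits below we omit the countably many $r$ for which the circle $|z|=r$ contains a zero or a pole. If $B(r)>0$ for all large $r$, we set
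\[
\alpha(f):=\limsup_{r\to\infty}\frac{A(r)}{B(r)}\qquad\text{and}\qquad \nu(f):=\limsup_{r\to\infty}\frac{N(r)}{B(r)}.
\]

For entire functions of order $\lambda<1$, the classical theorem of Wiman and Valiron states that
\begin{equation}\label{WV}
\alpha(f)\ge\cos\pi\lambda.
\end{equation}
In 1960, Kjellberg \cite{K} proved that the order may be replaced by the lower order. Gol'dberg and Ostrovskii (see \cite[Chapter 5]{GO} and \cite[Problem 1.43]{HL}) extended \eqref{WV} to meromorphic functions of lower order $0<\lambda<\frac12$ with $\log r=o(B(r))$, in the form
\begin{equation}\label{GOineq}
\alpha(f)+\pi\lambda\sin(\pi\lambda)\,\nu(f)\ge\cos\pi\lambda.
\end{equation}
Related estimates, in which the characteristic or the deficiency of the poles appears in place of $\nu(f)$, were obtained by Ostrovskii \cite{O} in 1963, and by Fenton and Rossi \cite{FR1,FR2} in 2004 and 2009.

Gol'dberg and Ostrovskii asked whether \eqref{GOineq} remains valid for $\frac12\le\lambda\le1$. Their question is Problem 1.43 in the collection of Hayman and Lingham \cite{HL}, and to our knowledge it has not been answered. We show that the answer is negative for every $\frac12<\lambda\le1$, and that the correct inequality is obtained by deleting the factor $\sin\pi\lambda$.

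\begin{theorem}\label{Thm1}
Let $\frac12\le\lambda\le1$, and let $f$ be a transcendental meromorphic function of lower order at most $\lambda$. If $B(r)>0$ for all large $r$ and $\nu(f)<\infty$, then
\begin{equation}\label{main}
\alpha(f)+\pi\lambda\,\nu(f)\ge\cos\pi\lambda.
\end{equation}
\end{theorem}

{\sc Remark.} At $\lambda=\frac12$, inequalities \eqref{GOineq} and \eqref{main} coincide. Neither can hold for any $\lambda>1$, since the examples of Fryntov \cite{Fry} show that one may then have $\alpha(f)<-1$ with no poles at all.

\subsection{A linear inequality and an extremal problem}
We deduce Theorem \ref{Thm1} from a statement in which the three quantities are compared on the same circle. For a given $\lambda$, define
\[
G(r)=G(r,f):=A(r)-\cos(\pi\lambda)\,B(r)+\pi\lambda\,N(r).
\]

\begin{theorem}\label{Thm2}
Let $\frac12\le\lambda\le1$, and let $f$ be a transcendental meromorphic function.
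\begin{itemize}
\item[(i)] If $\displaystyle\liminf_{r\to\infty}\frac{T(r)}{r^\lambda}=0$, then $\displaystyle\limsup_{r\to\infty}\frac{G(r)}{\log r}=+\infty$.
\smallskip
\item[(ii)] If the lower order of $f$ is at most $\lambda$, then $\displaystyle\limsup_{r\to\infty}\frac{G(r)}{T(r)}\ge0$.
\end{itemize}
\end{theorem}

For entire functions and $\lambda<1$, part (i) is due to Fenton \cite{F}. Theorems \ref{Thm1} and \ref{Thm2} are proved in Sections \ref{Sec2} and \ref{Sec3}.

To discuss the sharpness of \eqref{main}, let $\mathcal F_\lambda$ be the class of functions that satisfy the hypotheses of Theorem \ref{Thm1}.

\smallskip
\noindent{\it Extremal Problem {\rm (EP)}.} Given $\nu\ge0$, determine
\[
{\bf A}(\lambda,\nu):=\inf\big\{\alpha(f)\,:\,f\in\mathcal F_\lambda,\ \nu(f)=\nu\big\}.
\]

Our last result solves this problem for all values of $\nu$.

\begin{theorem}\label{Thm3}
For $\frac12<\lambda\le1$ and $\nu\ge0$ we have
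\[
{\bf A}(\lambda,\nu)=\cos\pi\lambda-\pi\lambda\nu.
\]
The infimum is attained by a function with $T(r)\asymp r^\lambda$ and $B(r)\ge(1+o(1))\,r^\lambda$. In particular, \eqref{GOineq} is false for every $\frac12<\lambda\le1$.
\end{theorem}

The extremal functions are constructed in Section \ref{Sec5}. Their poles lie near the two rays that make an angle $\pi/(2\lambda)$ with a ray on which the function is small. Section \ref{Sec4} explains where this angle comes from.

\section{Kjellberg's method revisited}\label{Sec2}

The general plan is that of Kjellberg \cite{K}: we prove an integral inequality for finite products, and then approximate $f$ by such a product in a large disc. For entire functions and $\lambda>\frac12$, the classical argument pairs a point $z$ of minimum modulus with the point $-z$. We pair $z$ with an average over the whole ray through $-z$. This leads to a convolution inequality, a familiar tool in the subject (see, for instance, \cite{Bae}); what is new here is the choice of the average.

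Throughout this section $\frac12\le\lambda\le1$, and the constants implied by $\ll$ depend only on $\lambda$.

\subsection{Averaging along the opposite ray}
Put $\beta=\pi(2\lambda-1)\in[0,\pi]$. We define two even, non-negative, finite measures $P$ and $Q$ on $\R$ by
\begin{equation}\label{PQ}
\mathrm{d}P(t)=\frac{\lambda}{\pi}\,\frac{\sin\beta}{\cosh(2\lambda t)+\cos\beta}\dd t
\qquad\text{and}\qquad
\mathrm{d}Q(t)=\lambda^2\sech^2(\lambda t)\dd t,
\end{equation}
except that for $\lambda=1$ we let $P$ be the unit mass at the origin. Note that $P=0$ for $\lambda=\frac12$. The next proposition, which is proved in Section \ref{Sec3}, collects the properties that we need.

\begin{proposition}\label{Prop_key}
The measures $P$ and $Q$ have the following properties.
\begin{itemize}
\item[(i)] For $z=re^{i\theta}$ with $r>0$ and $|\theta|\le\pi$, we have
\begin{equation}\label{identity}
\log|1-z|+\int_\R\log|1+ze^{t}|\dd P(t)=\log\big|1-r^{2\lambda}e^{2i\lambda\theta}\big|.
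\end{equation}
\item[(ii)] $\displaystyle\int_\R e^{\lambda t}\dd P(t)=-\cos\pi\lambda$ \ and \ $\displaystyle\int_\R e^{\lambda t}\dd Q(t)=\pi\lambda$.
\smallskip
\item[(iii)] $P\big((x,\infty)\big)\le\frac12\,Q\big((x,\infty)\big)$ for all $x>0$.
\end{itemize}
\end{proposition}

For $\lambda<1$, let $\mathcal R_\lambda$ be the class of rational functions $F$ with $F(0)=1$. Let $\mathcal R_1$ be the class of products of such a rational function with an exponential $e^{\gamma z}$, $\gamma\in\C$. Take $F\in\mathcal R_\lambda$, with zeros $z_j$ and poles $w_k$ listed with multiplicity, and write
\[
a(t)=A(e^t,F),\qquad b(t)=B(e^t,F),\qquad p(t)=N(e^t,F)=\sum_k\max\{t-\log|w_k|,0\}.
\]
Since the density of $Q$ is the second derivative of $\log(1+e^{2\lambda t})$, we have
\[
(Q*p)(t)=\sum_k\log\big(1+(e^t/|w_k|)^{2\lambda}\big).
\]

Suppose that the circle $|z|=e^t$ contains no zero or pole, and let $z$ be a point on it where $|F|$ is smallest. We apply \eqref{identity} to each $z/z_j$ and each $z/w_k$. The right-hand side of \eqref{identity} lies between $\log|1-r^{2\lambda}|$ and $\log(1+r^{2\lambda})$, and so
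\[
\log|F(z)|+\int_\R\log|F(-ze^\tau)|\dd P(\tau)\ge\sum_j\log\big|1-(e^t/|z_j|)^{2\lambda}\big|-(Q*p)(t).
\]
When $\lambda=1$, the factor $e^{\gamma z}$ contributes nothing to the left-hand side. Since $P$ is even and non-negative, it follows that
\begin{equation}\label{conv}
a(t)+(P*b)(t)+(Q*p)(t)\ge\sum_j\log\big|1-(e^t/|z_j|)^{2\lambda}\big|.
\end{equation}

\subsection{A weighted inequality}
We now integrate \eqref{conv} against a dilate of the weight
\[
W(x):=\min\{x^\lambda,x^{-\lambda}\}.
\]

\begin{lemma}\label{Lem_rational}
For $F\in\mathcal R_\lambda$ and $r_0>0$ we have
\[
\int_0^\infty G(r,F)\,W(r/r_0)\,\frac{\mathrm{d}r}{r}\ge N(r_0,1/F)+\tfrac12N(r_0,F).
\]
\end{lemma}

\begin{proof}
Replacing $F(z)$ by $F(r_0z)$, we may assume that $r_0=1$. Let $\omega(t)=e^{-\lambda|t|}$ and $c=-\cos\pi\lambda$. We split
\begin{equation}\label{split}
G(e^t,F)=\big(a+P*b+Q*p\big)(t)+\big(cb-P*b\big)(t)+\big(\pi\lambda p-Q*p\big)(t).
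\end{equation}
If $\lambda<1$, the functions $a,b,p$ are locally integrable and are $O(|t|)$ as $|t|\to\infty$. If $\lambda=1$, the same is true of $a+b$ and $p$, and the middle term in \eqref{split} vanishes. Hence each of the three terms is integrable against $\omega$, and the uses of Fubini's theorem below are justified.

\smallskip
\noindent{\it Step 1: the first term.} For a zero $z_j$, put $X=|z_j|^{-\lambda}$. The substitution $v=e^{\lambda t}$ gives
\[
\lambda\int_\R\log\big|1-X^2e^{2\lambda t}\big|\,\omega(t)\dd t
=\int_0^1\log|1-X^2v^2|\dd v+\int_1^\infty\log|1-X^2v^2|\,\frac{\mathrm{d}v}{v^2}.
\]
The two integrals on the right are equal, respectively, to
\[
\frac{(1+X)\log(1+X)-(1-X)\log|1-X|}{X}-2
\quad\text{and}\quad
(1+X)\log(1+X)+(1-X)\log|1-X|.
\]
Their sum is $H(X)/X$, where
\[
H(X)=(1+X)^2\log(1+X)-(1-X)^2\log|1-X|-2X.
\]
We have $H(0)=H'(0)=0$ and $H''(X)=2\log\frac{1+X}{|1-X|}>0$, so that $H\ge0$. Moreover, $H'(1)=4\log2>1$ and $H''(X)\ge4/X$ for $X>1$, whence $H(X)\ge X\log X$ for $X\ge1$. Thus $H(X)/X\ge\log^+X$ for all $X>0$, and \eqref{conv} yields
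\begin{equation}\label{step1}
\int_\R(a+P*b+Q*p)\,\omega\dd t\ge\sum_j\log^+\frac1{|z_j|}=N(1,1/F).
\end{equation}

\smallskip
\noindent{\it Step 2: the remaining terms.} For $\mu\in\{P,Q\}$, consider the even function
\[
D_\mu:=\Big(\int_\R e^{\lambda\tau}\dd\mu(\tau)\Big)\,\omega-\mu*\omega.
\]
For $t\ge0$ we have
\[
D_\mu(t)=\int_{(t,\infty)}2\sinh\big(\lambda(\tau-t)\big)\dd\mu(\tau)
=2\lambda\int_t^\infty\cosh\big(\lambda(x-t)\big)\,\mu\big((x,\infty)\big)\dd x.
\]
Proposition \ref{Prop_key} (iii) therefore gives $0\le D_P\le\frac12D_Q$. By Proposition \ref{Prop_key} (ii), the integral of the last two terms of \eqref{split} against $\omega$ equals $\int_\R(bD_P+pD_Q)\dd t$.

Jensen's formula gives $b(t)\ge N(e^t,1/F)-p(t)\ge-p(t)$. Since $Q(\R)=2\lambda$ and $\int_\R\omega\dd t=2/\lambda$, we also have $\int_\R D_Q\dd t=2(\pi-2)$. As $p$ is non-negative and non-decreasing, we obtain
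\begin{equation}\label{step2}
\int_\R(bD_P+pD_Q)\dd t\ge\frac12\int_\R pD_Q\dd t\ge\frac{p(0)}2\int_0^\infty D_Q\dd t=\frac{\pi-2}{2}\,N(1,F).
\end{equation}
The lemma follows on adding \eqref{step1} and \eqref{step2}.
\end{proof}

\subsection{Truncation}
The passage to general meromorphic functions costs an error term of the usual shape.

\begin{lemma}\label{Lem_trunc}
There is a constant $C_\lambda$ such that, for every meromorphic function $f$ in $\C$ with $f(0)=1$ and all $0<r_0\le R$,
\begin{equation}\label{trunc}
\int_0^RG(r,f)\,W(r/r_0)\,\frac{\mathrm{d}r}{r}\ge N(r_0,1/f)+\tfrac12N(r_0,f)-C_\lambda\Big(\frac{r_0}{R}\Big)^{\lambda}T(4R,f).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_R$ be the rational function with $f_R(0)=1$ whose zeros and poles in $\C$ are those of $f$ in $|z|<2R$. Let $\zeta$ run over all these points, with multiplicity. Then
\begin{equation}\label{count}
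\sum_\zeta\log\frac{4R}{|\zeta|}\le N(4R,1/f)+N(4R,f)\le2\,T(4R).
\end{equation}
The function $\log|f/f_R|$ is harmonic in $|z|<2R$ and vanishes at the origin, so we may write it as ${\rm Re}\sum_{j\ge1}\gamma_jz^j$. The mean of its absolute value on the circle $|z|=3R/2$ is at most
\[
2\,T(2R)+2\sum_\zeta\log\Big(1+\frac{2R}{|\zeta|}\Big)\le6\,T(4R),
\]
and hence $|\gamma_j|\le12\,T(4R)\,(3R/2)^{-j}$.

If $\lambda<1$, let $F=f_R$ and $\sigma=1$. If $\lambda=1$, let $F=e^{\gamma_1z}f_R$ and $\sigma=2$. In both cases $F\in\mathcal R_\lambda$ and $\sigma>\lambda$, and
\[
|G(r,f)-G(r,F)|\ll T(4R)\,(r/R)^\sigma\qquad(0<r\le R).
\]
Since $W(x)\le x^{-\lambda}$, this gives
\begin{equation}\label{err1}
\int_0^R|G(r,f)-G(r,F)|\,W(r/r_0)\,\frac{\mathrm{d}r}{r}\ll\Big(\frac{r_0}{R}\Big)^\lambda T(4R).
\end{equation}

Now let $\psi(x)=\big|\log|1-x|\big|+\log(1+x)$. Then $|G(r,F)|\ll\sum_\zeta\psi(r/|\zeta|)$; for $\lambda=1$ we use here that the minimum and the maximum of ${\rm Re}(\gamma_1z)$ on the circle $|z|=r$ cancel. Also, $\int_y^\infty\psi(x)x^{-\lambda-1}\dd x\ll y^{-\lambda}\log(4y)$ for $y\ge\frac12$. Taking $y=R/|\zeta|$ and using \eqref{count}, we get
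\begin{equation}\label{err2}
\int_R^\infty|G(r,F)|\,W(r/r_0)\,\frac{\mathrm{d}r}{r}\ll\Big(\frac{r_0}{R}\Big)^\lambda T(4R).
\end{equation}
The functions $f$ and $F$ have the same zeros and poles in $|z|\le r_0$. Hence \eqref{trunc} follows from Lemma \ref{Lem_rational}, \eqref{err1} and \eqref{err2}.
\end{proof}

\subsection{Conclusion}
We first prove Theorem \ref{Thm2}. Multiplying $f$ by a non-zero constant and an integer power of $z$ changes $G(r)$ and $T(r)$ by $O(\log r)$, and $\log r=o(T(r))$ because $f$ is transcendental. We may therefore assume that $f(0)=1$. Then $G(r)=O(r)$ as $r\to0$, and $G(r)/r$ is integrable on bounded intervals.

\subsubsection{Proof of Theorem \ref{Thm2} {\rm (i)}}
Suppose that $G(r)\le K\log r$ for some $K>0$ and all large $r$. For $r_0\ge1$, the left-hand side of \eqref{trunc} is then at most $K'(1+\log r_0)$, with $K'$ independent of $r_0$ and $R$. Letting $R\to\infty$ along a sequence on which $T(4R)=o(R^\lambda)$, we find that
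\[
N(r_0,1/f)+\tfrac12N(r_0,f)\le K'(1+\log r_0).
\]
Thus $f$ has finitely many zeros and poles, and so it is a rational multiple of $e^g$ for some non-constant entire function $g$. This forces $\liminf_{r\to\infty}T(r)/r>0$, contrary to the hypothesis.

\subsubsection{Proof of Theorem \ref{Thm2} {\rm (ii)}}
By part (i), we may assume that $\liminf_{r\to\infty}T(r)/r^\lambda>0$. Then
\[
I(R):=\int_1^RT(r)\,r^{-\lambda-1}\dd r\to\infty\qquad(R\to\infty).
\]
Suppose that $G(r)\le-\varepsilon T(r)$ for some $\varepsilon>0$ and all large $r$. From \eqref{trunc} with $r_0=1$ we get $\varepsilon I(R)\le C_\lambda R^{-\lambda}T(4R)+O(1)$. Hence there is $\eta>0$ such that, for all large $R$,
\begin{equation}\label{growth}
R^{-\lambda}T(4R)\ge\eta\,I(R).
\end{equation}
Since $T$ is non-decreasing, we have $I(8R)-I(R)\ge(8R)^{-\lambda}T(4R)\log2$. Together with \eqref{growth}, this gives $I(8R)\ge(1+\eta')I(R)$ for some $\eta'>0$ and all large $R$. By iteration, $I(R)\ge R^\delta$ for some $\delta>0$ and all large $R$. Now \eqref{growth} shows that the lower order of $f$ is at least $\lambda+\delta$, a contradiction.

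\subsubsection{Proof of Theorem \ref{Thm1}}
If \eqref{main} fails, there is $\varepsilon>0$ such that $G(r)\le-\varepsilon B(r)$ for all large $r$. For large $r$ we also have $T(r)\le B(r)+N(r)\le(\nu(f)+2)B(r)$. These two inequalities contradict Theorem \ref{Thm2} (ii).

\section{The averaging identity}\label{Sec3}

In this section we prove Proposition \ref{Prop_key}, which completes the proofs of Theorems \ref{Thm1} and \ref{Thm2}. For the measure $Q$, direct integration gives
\begin{equation}\label{Qtail}
\int_\R e^{\lambda t}\dd Q(t)=\lambda^2\int_\R\sech(\lambda t)\dd t=\pi\lambda
\qquad\text{and}\qquad
Q\big((x,\infty)\big)=\frac{2\lambda y}{1+y},\quad y=e^{-2\lambda x}.
\end{equation}
The assertions about $P$ are immediate when $\lambda=\frac12$ or $\lambda=1$. We assume from now on that $\frac12<\lambda<1$, so that $0<\beta<\pi$.

\subsection{A Cauchy integral}
For $x\ge0$, let
\[
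\Phi(x):=\frac1\pi\arg\big(1+x^{2\lambda}e^{i\beta}\big),
\]
with the principal value of the argument. This function increases from $0$ to $\beta/\pi$. Differentiating and comparing with \eqref{PQ}, we see that
\begin{equation}\label{Ptail}
P\big((t,\infty)\big)=\Phi(e^{-t})\qquad(t\in\R).
\end{equation}

\begin{lemma}\label{Lem_Cauchy}
In $\Omega=\C\setminus(-\infty,0]$, the function $(1-z^{2\lambda})/(1-z)$ has a holomorphic logarithm $L$ that is real on the positive axis, and
\[
L(z)=\int_0^\infty\log\Big(1+\frac zx\Big)\dd\Phi(x).
\]
\end{lemma}

\begin{proof}
Since $2\lambda|\arg z|<2\pi$, the only zero of $1-z^{2\lambda}$ in $\Omega$ is a simple zero at $z=1$. The quotient is therefore holomorphic and zero-free in the simply connected domain $\Omega$, and it is positive on $(0,\infty)$. This defines $L$. We have $L(\bar z)=\overline{L(z)}$. Uniformly in $\Omega$, we also have $L(z)=O(|z|)$ as $z\to0$ and $L(z)=O(\log|z|)$ as $z\to\infty$.

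At the point $-x$ on the upper edge of the cut, the quotient takes the value $(1+x^{2\lambda}e^{i\beta})/(1+x)\neq0$. Hence $L$ extends continuously to each edge, and ${\rm Im}\,L(-x\pm i0)=\pm\pi\Phi(x)$. Cauchy's formula for $L(z)/z$ on a keyhole contour gives
\[
\frac{L(z)}z=\frac1{2\pi i}\int_{-\infty}^0\frac{L(\xi+i0)-L(\xi-i0)}{\xi(\xi-z)}\dd\xi=\int_0^\infty\frac{\Phi(x)}{x(x+z)}\dd x.
\]
We multiply by $z$ and integrate by parts, noting that $\frac{z}{x(x+z)}=-\frac{\mathrm d}{\mathrm dx}\log(1+z/x)$. The boundary terms vanish, because $\Phi$ is bounded and $\Phi(x)=O(x^{2\lambda})$ as $x\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_key}}
Take real parts in Lemma \ref{Lem_Cauchy} and substitute $x=e^{-t}$. In view of \eqref{Ptail}, this gives \eqref{identity} for $|\theta|<\pi$. The case $|\theta|=\pi$ follows by dominated convergence, since $\big|\log|1+ze^t|\big|\le\psi(re^t)$, with $\psi$ as in the proof of Lemma \ref{Lem_trunc}, and this majorant is integrable with respect to $P$. This proves (i).

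The substitution $v=e^{-\lambda t}$ gives
\[
\int_\R e^{\lambda t}\dd P(t)=\frac{2\sin\beta}{\pi}\int_0^\infty\frac{\mathrm{d}v}{1+2v^2\cos\beta+v^4}
=\frac{2\sin\beta}{\pi}\cdot\frac{\pi}{4\cos(\beta/2)}=\sin\frac\beta2=-\cos\pi\lambda.
\]
Together with \eqref{Qtail}, this proves (ii).

Finally, let $x>0$ and $y=e^{-2\lambda x}\in(0,1)$. For real $s$ we have
\[
\frac{\partial}{\partial s}\arg(1+ye^{is})=1-{\rm Re}\,\frac1{1+ye^{is}}\le\frac y{1+y}.
\]
Integrating over $0\le s\le\beta$ and using \eqref{Ptail}, we obtain
\[
P\big((x,\infty)\big)\le\frac{(2\lambda-1)y}{1+y}\le\frac{\lambda y}{1+y}.
\]
Comparison with \eqref{Qtail} gives (iii). \qed

\section{A model problem}\label{Sec4}

This section is not used in the proofs. It explains the change of constant at $\lambda=\frac12$ and the shape of the examples that follow.

\subsection{Duality for indicators}
Let $0<\lambda\le1$, and replace $\log|f|$ by a homogeneous function $r^\lambda h(\theta)$. The zeros and the poles then correspond to the positive and negative parts of the measure $h''+\lambda^2h$. The condition $N(r)=\nu r^\lambda$ says that the negative part has mass $2\pi\lambda^2\nu$.

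Let $V$ be the $2\pi$-periodic function equal to $\sin(\lambda|\theta|)$ on $[-\pi,\pi]$. Then $V\ge0$ and $V''+\lambda^2V=2\lambda\,\delta_0-2\lambda\cos(\pi\lambda)\,\delta_\pi$, where $\delta_\theta$ is the unit mass at $\theta$. Consequently,
\[
h(0)-\cos(\pi\lambda)\,h(\pi)=\frac1{2\lambda}\int V\,(h''+\lambda^2h)\ge-\pi\lambda\nu\max V.
\]
For $\lambda\le\frac12$, the maximum of $V$ is $\sin\pi\lambda$, attained at $\theta=\pi$. This is the constant in \eqref{GOineq}. For $\lambda>\frac12$, the maximum is $1$, and it is attained at $\theta=\pm\pi/(2\lambda)$. Extremal functions should therefore have their poles in these two directions.

\subsection{The role of the average}
For a general $f$, the direction of the minimum changes with $r$, so a given pole is seen at different angles from different circles. To keep the constant of the model problem, we need a kernel whose minimum and maximum in $\theta$ occur at $0$ and $\pm\pi/(2\lambda)$ on \emph{every} circle. The function $\log|1-z^{2\lambda}|$ has this property. It is the Neumann function of the sector $|\arg z|<\pi/(2\lambda)$, and so a relative of the Green functions of sectors used by Petrenko \cite{P} for Paley's problem. Identity \eqref{identity} shows that this kernel can be produced by a \emph{non-negative} average of $\log|f|$, and such an average is controlled by $B$.

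\section{Extremal functions}\label{Sec5}

We now prove Theorem \ref{Thm3}. It is not enough to realize the indicator suggested by Section \ref{Sec4}. Indeed, $B(r)\to\infty$ as $r$ approaches the modulus of a pole, and this could drive $A(r)/B(r)$ to $0$. To prevent it, we place simple poles in short arcs of a sparse family of circles, and we put a zero of fixed multiplicity on each of these circles.

\subsection{Products with separated zeros}
We need the classical asymptotic formula for canonical products in a form with no exceptional set. For $Z\subset\C$, write $\ell(z,Z)=\log^+\big(1/\dist(z,Z)\big)$, with $\ell=0$ if $Z$ is empty.

\begin{lemma}\label{Lem_product}
Let $0<\rho<1$ and $\gamma\ge0$. Let $Z\subset\C\setminus\{0\}$ be a set with no finite limit point such that:
\begin{itemize}
\item[(a)] $\#\{\zeta\in Z:|\zeta|\le r\}=(\gamma+o(1))\,r^\rho$, and $\arg\zeta\to0$ as $\zeta\to\infty$ in $Z$;
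\item[(b)] for some constant $C$, all large $r=|z|$ and all $0<t\le\frac12$, the number $n_z(t)$ of points of $Z$ within distance $tr$ of $z$ is at most $1+Ctr^\rho$.
\end{itemize}
Then $\Pi_Z(z):=\prod_{\zeta\in Z}(1-z/\zeta)$ satisfies
\[
\log|\Pi_Z(z)|=\frac{\pi\gamma}{\sin\pi\rho}\cos\big(\rho(\pi-|\theta|)\big)\,r^\rho-\ell(z,Z)+o(r^\rho)
\]
as $r\to\infty$, uniformly for $z=re^{i\theta}\notin Z$ with $|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\frac12$, and let $L_\delta(\theta,w)=\log\big(\max\{|e^{i\theta}-w|,\delta\}/|w|\big)$. Then
\begin{equation}\label{twosums}
\log|\Pi_Z(z)|=\sum_{\zeta\in Z}L_\delta(\theta,\zeta/r)-\sum_{\zeta\in Z}\log^+\frac{\delta r}{|z-\zeta|}.
\end{equation}
The second sum equals
\[
\int_0^\delta n_z(t)\,\frac{\mathrm{d}t}{t}=\log^+\frac{\delta r}{\dist(z,Z)}+\int_0^\delta\max\{n_z(t)-1,0\}\,\frac{\mathrm{d}t}{t}.
\]
By (b), for large $r$ this differs from $\ell(z,Z)$ by at most $\log r+C\delta r^\rho$.

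For the first sum in \eqref{twosums}, note that $|L_\delta(\theta,w)|\le C_\delta\log(1+1/|w|)$, and that $Z$ has $O(s^\rho)$ points in $|\zeta|\le s$ for all $s>0$. By partial summation, the points with $|\zeta|<\varepsilon r$ or $|\zeta|>r/\varepsilon$ contribute at most $\eta(\varepsilon)r^\rho$ in absolute value, where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. On the range $\varepsilon\le|w|\le1/\varepsilon$, the function $L_\delta$ is uniformly continuous. Hence (a) gives, uniformly in $\theta$,
\[
\lim_{r\to\infty}r^{-\rho}\sum_{\zeta\in Z}L_\delta(\theta,\zeta/r)=\gamma\rho\int_0^\infty L_\delta(\theta,x)\,x^{\rho-1}\dd x.
\]
The right-hand side differs by $O(\delta)$ from the classical integral (see \cite[Chapter I]{L})
\[
\gamma\rho\int_0^\infty\log\Big|1-\frac{e^{i\theta}}x\Big|\,x^{\rho-1}\dd x=\frac{\pi\gamma}{\sin\pi\rho}\cos\big(\rho(\pi-|\theta|)\big).
\]
Since $\delta$ is arbitrary, the lemma follows.
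\end{proof}

Given $\rho$, we apply the lemma to the sets
\[
S=\{r_k:k\ge1\}\qquad\text{and}\qquad Z(\gamma)=\big\{r_k\,e^{ij/k^2}:k\ge1,\ 1\le j\le n_k\big\},
\]
where $r_k=k^{2/\rho}$ and $n_k=\lfloor\gamma k^2\rfloor-\lfloor\gamma(k-1)^2\rfloor=O(k)$.

The set $Z(\gamma)$ clearly satisfies (a). To check (b), note that a circle $|\zeta|=r_k$ can meet the disc $|\zeta-z|\le tr$ only if $k\asymp r^{\rho/2}$, and then $r_{k+1}-r_k\asymp r^{1-\rho/2}$. The disc therefore meets at most $1+O(tr^{\rho/2})$ of these circles. Each of them contributes $O(r^{\rho/2})$ points, and also at most $1+O(tr^\rho)$ points. Using the second bound for one circle and the first for all the others, we obtain (b). The same count of circles shows that $S$ satisfies (b), and $S$ satisfies (a) with $\gamma=0$.

We also record that, since every point of $Z(\gamma)$ has its modulus in $S$,
\begin{equation}\label{spike}
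\ell(z,Z(\gamma))\le\ell(|z|,S).
\end{equation}

\subsection{The construction}
Let $\frac12<\lambda\le1$ and $\nu\ge0$. Put
\[
\alpha_0=\cos\pi\lambda-\pi\lambda\nu<0,\qquad\gamma=\frac{\lambda\nu}2,\qquad\varphi=\pi-\frac{\pi}{2\lambda},
\]
and fix an integer $K\ge2|\alpha_0|$. The indicator that we aim for is
\[
h(\theta)=
\begin{cases}
\cos\lambda\theta,&|\theta|\le\varphi,\\
\cos\lambda\theta-\pi\lambda\nu\cos\big(\lambda(\pi-|\theta|)\big),&\varphi\le|\theta|\le\pi.
\end{cases}
\]
It satisfies $h\le1$, $h(0)=1$ and $h(\pi)=\alpha_0$.

\subsubsection{The case $\lambda<1$}
We take $\rho=\lambda$ and $\gamma_0=\sin(\pi\lambda)/\pi$, and define
\[
f(z)=\frac{\Pi_{Z(\gamma_0)}(-z)\;\Pi_S(-z)^K}{\Pi_{Z(\gamma)}(ze^{i\varphi})\;\Pi_{Z(\gamma)}(ze^{-i\varphi})},\qquad d(r)=\ell(r,S).
\]
By Lemma \ref{Lem_product}, the main term for the numerator is $r^\lambda\cos\lambda\theta$. Let $U$ be the $2\pi$-periodic function equal to $\cos(\lambda(\pi-\theta))$ on $[0,2\pi]$. Since $\cos(\lambda(\pi-\varphi))=0$ and $\cos\lambda\varphi=\sin\pi\lambda$, we have
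\[
U(\theta+\varphi)+U(\theta-\varphi)=
\begin{cases}
0,&|\theta|\le\varphi,\\
2\sin(\pi\lambda)\cos\big(\lambda(\pi-|\theta|)\big),&\varphi\le|\theta|\le\pi.
\end{cases}
\]
The main term for the denominator is this expression times $\pi\gamma r^\lambda/\sin\pi\lambda$. Hence the main term of $\log|f|$ is $r^\lambda h(\theta)$.

\subsubsection{The case $\lambda=1$}
We take $\rho=\frac12$ and define
\[
f(z)=\frac{e^{(1+\pi\gamma)z}\;\Pi_S(z^2)^K}{\Pi_{Z(\gamma)}(-z^2)},\qquad d(r)=\ell(r^2,S).
\]
By Lemma \ref{Lem_product}, the main term of $\log|f|$ is $\big((1+\pi\gamma)\cos\theta-\pi\gamma|\cos\theta|\big)r=r\,h(\theta)$.

\subsection{Proof of Theorem \ref{Thm3}}
In both cases, Lemma \ref{Lem_product} gives
\begin{equation}\label{asymp}
\log|f(z)|=r^\lambda h(\theta)+E_\infty(z)-E_0(z)+o(r^\lambda)
\end{equation}
uniformly in $\theta$. Here $E_\infty\ge0$ and $E_0\ge0$ are the sums of the terms $\ell$ that come from the denominator and from the numerator, respectively. By \eqref{spike} and the definition of $d(r)$,
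\begin{equation}\label{E}
E_\infty(z)\le2\,d(r)\qquad\text{and}\qquad E_0(-r)\ge K\,d(r).
\end{equation}

The zeros of the denominator have limiting directions $\pm\varphi$, and the limiting directions of the zeros of the numerator lie on the real axis. Hence, for large $r$, we have $E_\infty(-r)=0$, and $E_0(re^{i\theta})=0$ for $\theta$ in any fixed compact subset of $(0,\pi)$. Moreover, only finitely many zeros of the denominator are cancelled, so $f$ has $(2\gamma+o(1))r^\lambda$ poles in $|z|\le r$. This gives
\begin{equation}\label{Nf}
N(r)=(\nu+o(1))\,r^\lambda.
\end{equation}

We use \eqref{asymp} with arbitrarily small fixed $\theta>0$ to bound $B(r)$ from below, and together with \eqref{E} to bound it from above. The result is
\begin{equation}\label{Bf}
(1+o(1))\,r^\lambda\le B(r)\le r^\lambda+2\,d(r)+o(r^\lambda).
\end{equation}
By \eqref{asymp}, we also have $\log|f(re^{i\theta})|\ge\frac12r^\lambda$ for large $r$ and all $\theta$ in a fixed interval. On the other hand, $f$ is a quotient of entire functions whose logarithmic maximum moduli are $O(r^\lambda)$. Hence $T(r)\asymp r^\lambda$.

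The gaps of $S$ tend to infinity, so $d(r)=0$ for arbitrarily large $r$. From \eqref{Nf} and \eqref{Bf} we conclude that $\nu(f)=\nu$, and that $f\in\mathcal F_\lambda$.

It remains to estimate the minimum. Since $\alpha_0<0$ and $K\ge2|\alpha_0|$, relations \eqref{asymp}, \eqref{E} and \eqref{Bf} give
\begin{align*}
A(r)\le\log|f(-r)|&\le\alpha_0r^\lambda-K\,d(r)+o(r^\lambda)\\
&\le\alpha_0\big(r^\lambda+2\,d(r)\big)+o(r^\lambda)\le(\alpha_0+o(1))\,B(r).
\end{align*}
Therefore $\alpha(f)\le\alpha_0$. Theorem \ref{Thm1} shows that ${\bf A}(\lambda,\nu)\ge\alpha_0$, and so $\alpha(f)={\bf A}(\lambda,\nu)=\alpha_0$.

Finally, $f$ has lower order $\lambda$ and satisfies $\log r=o(B(r))$. For $\nu>0$ we have
\[
\alpha(f)+\pi\lambda\sin(\pi\lambda)\,\nu(f)=\cos\pi\lambda-\pi\lambda\nu\,(1-\sin\pi\lambda)<\cos\pi\lambda,
\]
so that $f$ violates \eqref{GOineq}. \qed

\end{document}
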